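\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\1{\mathbf{1}}
\def\d{\,\mathrm{d}}
\def\p{\partial}
\def\La{L_{\mathrm{age}}}
\def\Lf{L_{\mathrm{fat}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Optimal connectivity thresholds for neuron population models structured by elapsed time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cañizo and Yoldaş proved that two neuron population models, one structured by age and one with fatigue, converge exponentially to equilibrium if the Lipschitz constant $L$ of the firing rate with respect to the activity is small. We determine how small $L$ has to be. Suppose that the rate increases with the state, never exceeds $p_{\max}$, and is at least $p_{\min}$ beyond the state $s_*$. For the age model the optimal threshold is $(p_{\max}s_*+(p_{\max}/p_{\min})^{1/3})^{-2}$ up to absolute constants. It is asymptotic to $2\pi^2(p_{\max}s_*)^{-2}$ or to $\frac32(2\pi p_{\min}/p_{\max})^{2/3}$ when the first or the second term, respectively, is large and dominant. For the model with fatigue the threshold is exponentially small in $p_{\max}s_*$, and we find it up to absolute constants when $s_*$ is large. The proofs use a martingale estimate for a coupling of two neurons and an entropy inequality for the activity.
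\end{abstract}

\tableofcontents

\section{Introduction}

In the mean-field models of Pakdaman, Perthame and Salort \cite{PPS10,PPS13,PPS14}, a neuron is described by a variable $s\ge0$ which grows at unit speed and drops at each discharge. Discharges occur at a rate $p(N,s)$, which also depends on the activity $N$ of the whole population. If $s$ is the time since the last discharge, the distribution $n(t,s)$ of the neurons solves
\begin{equation}\label{age}
\p_tn+\p_sn+p(N(t),s)n=0,\qquad
n(t,0)=N(t)=\int_0^\infty p(N(t),s)n(t,s)\d s .
\end{equation}
In the model with fatigue, a neuron that fires in the state $u$ draws its new state from a probability measure $\kappa(\cdot,u)$:
\begin{equation}\label{fat}
\begin{gathered}
\p_tn+\p_sn+p(N(t),s)n=\int_0^\infty\kappa(s,u)p(N(t),u)n(t,u)\d u,\\
n(t,0)=0,\qquad N(t)=\int_0^\infty p(N(t),s)n(t,s)\d s .
\end{gathered}
\end{equation}

Solutions converge exponentially to equilibrium when $p$ depends weakly on $N$. This has been shown by entropy methods \cite{PPS10,PPS14}, by spectral analysis \cite{MW,MQW}, and, for both models and measure data, by Cañizo and Yoldaş \cite{CY} through Doeblin's theorem. Versions with delay are given in \cite{CCT1,PRS}. For \eqref{age}, smallness can be traded for structure, such as a rate of product form \cite{TCPS} or an inhibitory one \cite{PRS}. Periodic solutions exist for stronger interactions \cite{PPS13,TCPS}. Our aim is to find where the weak connectivity regime ends.

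\medskip
We work under the hypotheses of \cite{CY}. There are $s_*>0$ and $0<p_{\min}<p_{\max}$ such that
\begin{gather}
p\text{ is Lipschitz on }[0,\infty)^2,\text{ with Lipschitz constant $L$ in the variable $N$},\label{p1}\\
\p_sp>0\quad\text{wherever this derivative exists},\label{p2}\\
p_{\min}\1_{[s_*,\infty)}(s)\le p(N,s)\le p_{\max}.\label{p3}
\end{gather}
No sign is imposed on $\p_Np$. For \eqref{fat} there are also $\epsilon>0$ and $0<\delta<s_*$ such that
\begin{equation}\label{k1}
\kappa(\cdot,u)\text{ is a probability measure on }[0,u],\qquad
\kappa(\cdot,u)\ge\epsilon\1_{[0,\delta]}\ \text{ for }u\ge s_* .
\end{equation}
The relevant dimensionless parameters are
\[
b:=p_{\max}s_*,\qquad \rho:=p_{\min}/p_{\max},\qquad \theta:=\epsilon\delta\in(0,1].
\]
Let $\|\cdot\|$ be the total variation norm. We say that an equation \emph{relaxes} if there are a stationary probability measure $n_*$ and constants $C,\lambda>0$ such that
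\begin{equation}\label{relax}
\|n(t)-n_*\|\le Ce^{-\lambda t}\|n_0-n_*\|
\end{equation}
for all $t\ge0$ and all initial probability measures $n_0$. The measure $n_*$ is then unique, so this is the conclusion of \cite[Theorem 1.1]{CY}.

For given parameters, let $\La$ be the supremum of the $\ell\in[0,1]$ such that \eqref{age} relaxes for every $p$ satisfying \eqref{p1}--\eqref{p3} with $L<\ell$. Define $\Lf$ in the same way for \eqref{fat} and all $p,\kappa$ satisfying \eqref{p1}--\eqref{k1}. We restrict to $\ell\le1$ because for $L\ge1$ the measure $n(t)$ need not determine $N(t)$. Our main results are the following.

\begin{thm}\label{thm:age}
There is an absolute constant $C$ such that, for all values of the parameters,
\begin{equation}\label{order}
\frac1{10\,(b+\rho^{-1/3})^2}\le\La\le\frac C{(b+\rho^{-1/3})^2}.
\end{equation}
Moreover,
\begin{align}
\La&\sim 2\pi^2b^{-2}&&\text{as }\rho b^3\to\infty,\label{as1}\\
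\La&\sim\tfrac32(2\pi\rho)^{2/3}&&\text{as }\rho\to0\text{ and }\rho b^3\to0.\label{as2}
\end{align}
\end{thm}

\begin{thm}\label{thm:fat}
For all values of the parameters, $\Lf\ge\theta\rho e^{-b}$. There are absolute constants $c,C,b_0>0$ such that
\[
c\,\theta e^{-b}\le\Lf\le C\,\theta e^{-b}\qquad\text{whenever }b\ge b_0+5\log(1/\rho).
\]
\end{thm}

The lower bound in \eqref{order} comes from a criterion that applies to each firing rate separately. If \eqref{age} has a stationary solution with activity $N_*$, its \emph{interspike interval} is the random variable $T$ with $\PP(T>s)=\exp(-\int_0^sp(N_*,u)\d u)$. Let $V:=\operatorname{Var}T/(\E T)^2$ be its squared coefficient of variation.

\begin{thm}\label{thm:cv}
Assume \eqref{p1}--\eqref{p3}. If $L<\frac49V$ for some stationary probability solution $n_*$ of \eqref{age}, then \eqref{age} relaxes. With $\gamma:=1-9L/(4V)$,
\[
\|n(t)-n_*\|\le\frac3\gamma\exp\Big(-\frac{\gamma^2VN_*}9\,t\Big)\|n_0-n_*\| .
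\]
\end{thm}

\begin{rem}
Formula \eqref{as1} covers the limits $s_*\to\infty$ and $p_{\max}\to\infty$, and \eqref{as2} covers $p_{\min}\to0$, the other parameters being fixed. The upper bounds in both formulas come from explicit periodic solutions. We do not identify the exact constant when $\rho b^3$ is of order one, nor in Theorem \ref{thm:fat}, and we do not claim that $4/9$ is optimal.
\end{rem}

The closest earlier result is \cite[Theorem 1.1]{CY}. It requires $L$ to be at most of order $\rho e^{-2b}$ for \eqref{age}, and at most of order $\theta\rho^2be^{-6b}$ for \eqref{fat}. Thus the exponential factor can be removed for the first model, while for the second the correct factor is $e^{-b}$. If $p\ge p_{\min}$ at all ages, \cite{PRS} proves convergence for \eqref{age}, with any delay and without \eqref{p2}, when $L<\rho/(3+\rho)$. The linear stability of equilibria is studied in \cite{CCT2}, and Proposition \ref{prp:gain} below is a global nonlinear counterpart of the integral criterion given there. That nearly regular firing is easily destabilised is familiar from linear analysis in neuroscience \cite{Ge}. In the limits \eqref{as1} and \eqref{as2}, we show that every solution converges for all values of $L$ up to the one at which small oscillations first become possible.

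Section \ref{sec:tv} gives a relaxation criterion common to both models. Section \ref{sec:age} deals with \eqref{age} and Section \ref{sec:fat} with \eqref{fat}. Each of them starts with the linear equation, continues with counterexamples, and ends with the proof of the corresponding theorem.

\section{Relaxation in total variation}\label{sec:tv}

Write $\langle f,w\rangle=\int f\d w$ and $Kw=\int\kappa(\cdot,u)\,w(\mathrm du)$. Both models take the form
\[
\p_tn+\p_sn=(K-I)\big(p(N,\cdot)n\big),\qquad N=\langle p(N,\cdot),n\rangle,
\]
with $\kappa(\cdot,u)\ge\theta\nu$ for $u\ge s_*$. For \eqref{fat}, $\nu$ is the uniform law on $[0,\delta]$. For \eqref{age} we take $\kappa(\cdot,u)=\nu=\delta_0$ and $\theta=1$. Solutions are mild measure solutions, as in \cite{CY}.

For a prescribed bounded measurable rate $r(t,s)\ge0$, the linear equation has a unique solution, which is the law of a single neuron firing at that rate. This linear flow does not increase $\|\cdot\|$. If $n,\tilde n$ correspond to rates $r,\tilde r$, then $n-\tilde n$ solves the equation with rate $\tilde r$ and source $(K-I)((r-\tilde r)n)$, and is given by Duhamel's formula.

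It follows that the nonlinear problem is well posed for every $L<1$. Indeed, given a measurable $x\colon[0,\infty)\to[0,p_{\max}]$, let $n^x$ be the solution with rate $p(x(t),s)$ and datum $n_0$. Then $\|n^x(t)-n^y(t)\|\le2L\int_0^t|x-y|$. So the map $x\mapsto\langle p(x(t),\cdot),n^x(t)\rangle$ is a contraction for the norm $\sup_te^{-kt}|x(t)|$ once $L+2Lp_{\max}/k<1$.

Let now $q=q(s)$ be a measurable rate satisfying \eqref{p3}, and let $S_t$ be its linear semigroup. Define
\begin{gather*}
W(x,y):=\int_0^\infty|\langle q,S_t(\delta_x-\delta_y)\rangle|\d t,\qquad
\Theta:=\sup_{x,y}\frac12\int_0^\infty\|S_t(\delta_x-\delta_y)\|\d t,\\
\Gamma:=\max\Big\{\sup W,\ 1+\sup_u\int W(s,u)\,\kappa(\mathrm ds,u)\Big\}.
\end{gather*}
We estimate these quantities by the classical coupling through a common Poisson process (see \cite{Li}). Take a Poisson process of unit intensity on $(0,\infty)\times(0,p_{\max})$. Attach to each point, independently, a coin with success probability $\theta$ and a sample of $\nu$. At a point $(t,\xi)$, a neuron in the state $u$ fires if $\xi<q(u)$. If $u\ge s_*$ and the coin succeeds, it jumps to the attached sample, and we say that it \emph{regenerates}. Otherwise it uses the remaining part of $\kappa(\cdot,u)$, normalised.

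Drive two neurons $X,Y$, started at $x,y$, by the same points, and let them move together from their first meeting time $\tau$ on. Let $M$ be the number of \emph{solo spikes}, that is, of points at which exactly one of them fires. Then
\begin{equation}\label{coup}
W(x,y)\le\E\int_0^\infty|q(X_t)-q(Y_t)|\d t=\E M,\qquad
\tfrac12\|S_t(\delta_x-\delta_y)\|\le\PP(\tau>t).
\end{equation}
Bounds for $\delta_x-\delta_y$ extend to any measure $z$ of zero mass, since $z$ is $\|z\|/2$ times an average of such differences.

\begin{lem}\label{lem:crude}
We have $\Gamma\le e^b/(\theta\rho)$ and $\Theta\le e^b/(\theta p_{\min})$. There are $C_1,\lambda_1>0$, depending only on the parameters, such that
\begin{equation}\label{gap}
\|S_tz\|\le C_1e^{-\lambda_1t}\|z\|\qquad\text{for all $z$ of zero mass.}
\end{equation}
\end{lem}

\begin{proof}
Call a point $(t,\xi)$ good if it comes at least $s_*$ after the previous point (after time $0$ for the first point), if $\xi<p_{\min}$, and if its coin succeeds. Points are good independently with probability $\theta\rho e^{-b}$, and both neurons regenerate at a good point. If $G$ is the index of the first good point, then $1+M\le G$, and Wald's identity gives $\E\tau\le\E G/p_{\max}$. By \eqref{coup} this proves the two bounds. By Markov's inequality, $\|S_tz\|\le\|z\|/2$ for $t=2e^b/(\theta p_{\min})$, and \eqref{gap} follows.
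\end{proof}

Hence $S_t$ has a unique invariant probability measure $n_q$. For two such rates, Duhamel's formula and \eqref{gap} give
\begin{equation}\label{cont}
\|n_{\tilde q}-n_q\|\le2C_1\lambda_1^{-1}\langle|\tilde q-q|,n_q\rangle .
\end{equation}
So $N\mapsto\langle p(N,\cdot),n_{p(N,\cdot)}\rangle$ maps $[0,p_{\max}]$ continuously to itself, and the nonlinear equation has at least one stationary solution $(n_*,N_*)$. Given one, we always put
\[
q:=p(N_*,\cdot),\qquad z(t):=n(t)-n_* .
\]
The measure $w(t):=(p(N(t),\cdot)-q)n(t)$ satisfies $\|w(t)\|\le L|N(t)-N_*|$, and
\begin{equation}\label{duh}
z(t)=S_tz(0)+\int_0^tS_{t-u}(K-I)w(u)\d u,\qquad
N-N_*=\langle1,w\rangle+\langle q,z\rangle .
\end{equation}

The next lemma is a simple form of Datko's argument \cite{Da}.

\begin{lem}\label{lem:datko}
Let $L<1$ and $r\ge1$. Suppose that every solution satisfies $\sup_t\|z(t)\|\le A\|z(0)\|$ and $\int_0^\infty\|z\|^r\le A'\|z(0)\|^r$. Then \eqref{relax} holds with $C=eA$ and $1/\lambda=(eA)^rA'$.
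\end{lem}

\begin{proof}
Restarting the equation at $u\le t$ gives $\|z(t)\|\le A\|z(u)\|$. Therefore $t\|z(t)\|^r\le A^rA'\|z(0)\|^r$, and $\|z(1/\lambda)\|\le\|z(0)\|/e$. Now iterate.
\end{proof}

\begin{prp}\label{prp:gain}
If $\gamma:=1-L\Gamma>0$, then \eqref{relax} holds with $C=e/\gamma$ and $\lambda=\gamma^2/(e\Theta)$.
\end{prp}

\begin{proof}
Note that $L<1$, since $\Gamma\ge1$. Insert the first identity of \eqref{duh} into the second and integrate in time. As $(K-I)w=\iint(\delta_s-\delta_u)\,\kappa(\mathrm ds,u)\,w(\mathrm du)$, we get
\[
\int_0^t|N-N_*|\le\frac\Gamma2\|z(0)\|+L\Gamma\int_0^t|N-N_*| .
\]
It follows that
\[
\|z(0)\|+\int_0^\infty\|(K-I)w\|\le\Big(1+\frac{L\Gamma}\gamma\Big)\|z(0)\|=\frac{\|z(0)\|}\gamma .
\]
By \eqref{duh}, Lemma \ref{lem:datko} applies with $r=1$, $A=1/\gamma$ and $A'=\Theta/\gamma$.
\end{proof}

\section{The age-structured model}\label{sec:age}

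\subsection{The linear equation}

Let $m(s):=\PP(T>s)=\exp(-\int_0^sq)$, so that $n_*=N_*m$ and $\E T=1/N_*$. A change of the unit of time does not affect $L$, $b$, $\rho$ or $V$. We may therefore assume that $N_*=1$, and we write $h$ for the value of $p_{\max}$ in these units. Then $h\ge1$, $p_{\min}=\rho h$ and $s_*=b/h$.

We recall some standard facts on increasing failure rates (see \cite{BP} for background). The mean residual life $\mu(s):=m(s)^{-1}\int_s^\infty m$ satisfies $\mu'=q\mu-1$. Since $q$ is nondecreasing and at most $h$, we have $1/h\le\mu\le\mu(0)=1$. Integrating $(m\mu^2)'=qm\mu^2-2m\mu$ and using $2\int m\mu=\E T^2$ gives
\begin{equation}\label{var}
\E\,\mu(T)^2=V .
\end{equation}
The function $-\log m$ is convex, and $-\log m(T)$ is a standard exponential variable. So Jensen's inequality gives $m(1)\ge1/e$.

\begin{lem}\label{lem:V}
We have $h^{-2}\le V\le1$ and $\rho(h-b)_+^3\le3e\,h^2V$. Consequently
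\[
V\ge(3e)^{-2/3}(b+\rho^{-1/3})^{-2}.
\]
\end{lem}

\begin{proof}
The first claim follows from \eqref{var}. If $b<h$, then
\[
V\ge\int_{b/h}^1(1-s)^2qm\d s\ge\frac{\rho h}{3e}\Big(1-\frac bh\Big)^3,
\]
which is the second claim. With $y:=h\sqrt V\ge1$ we obtain $h\le b+(3ey^2/\rho)^{1/3}\le y\,(b+(3e/\rho)^{1/3})$. Divide by $y$.
\end{proof}

The next lemma is what removes the exponential loss. Until they meet, the two coupled neurons fire alternately. The difference of their phases is then a bounded martingale, whose variance grows by about $V$ at each spike.

\begin{lem}\label{lem:mart}
We have $\Gamma\le9/(4V)$ and $\Theta\le13/(4V)$.
\end{lem}

\begin{proof}
First let $X_0=0$ and $Y_0=d>0$. Then $\tau$ is the time of the first common spike, and it is finite by the proof of Lemma \ref{lem:crude}. Let $A_t^X$ and $A_t^Y$ count the spikes in $(0,t]$. Since $q$ is nondecreasing, a solo spike is always emitted by the older neuron, which then becomes the younger one. Hence $A_t^Y-A_t^X\in\{0,1\}$.

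The process $A_t^X-\mu(X_t)-t$ jumps by $\mu(X_{t-})$ at each spike of $X$, and has derivative $-q(X_t)\mu(X_t)$ between spikes. It is therefore a martingale, and the same holds for $Y$. So
\[
D_t:=1+A_t^X-A_t^Y-\mu(X_t)+\mu(Y_t)
\]
is a bounded martingale of locally finite variation, and $D_\tau\in\{0,1\}$. Thus
\[
\E\sum_{t\le\tau}(\Delta D_t)^2=\E D_\tau^2-D_0^2=D_0-D_0^2\le\tfrac14 .
\]
A solo spike at age $s$ contributes $\mu(s)^2$ to the sum. The common spike, at ages $s$ and $s'$, contributes $(\mu(s)-\mu(s'))^2\ge\mu(s)^2+\mu(s')^2-2$. So the sum of $\mu(\text{age})^2$ over all spikes of both neurons in $(0,\tau]$ has mean at most $9/4$.

Whether an interspike interval starts before $\tau$ is known when it starts. Its length is independent of the past and distributed as $T$. Discarding the first spike of $Y$ and using \eqref{var}, we conclude that
\[
V\,\E(M+1)=V\,\E(A_\tau^X+A_\tau^Y-1)\le\tfrac94 .
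\]
The same independence gives $\E\tau=\E A_\tau^X\le\E(M+1)$.

For arbitrary initial ages, the first spike occurs after a mean time of at most $1$. Either it is common, or it leads to the case just treated. Hence $\E M\le9/(4V)$ and $\E\tau\le1+9/(4V)\le13/(4V)$. Since $\kappa(\cdot,u)=\delta_0$, the lemma follows from \eqref{coup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cv}]
Combine Proposition \ref{prp:gain} with Lemma \ref{lem:mart}, use $13e/4<9$, and return to the original unit of time.
\end{proof}

\subsection{Periodic solutions for the nonlinear equation}\label{sec:per}

We call $q$ a \emph{profile} if it is smooth with bounded positive derivative, $q(0)>0$, $q(s_*)>p_{\min}$ and $\sup q<p_{\max}$. Every nondecreasing function satisfying \eqref{p3} is an almost everywhere limit of profiles: mollify it using values to the right, and take a convex combination with a fixed profile.

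Let $q$ be a profile, let $N_*=\langle q,n_q\rangle$, and let $g$ be either constant or smooth with compact support. For small $y_0>0$, the rate
\begin{equation}\label{family}
p(N,s):=q(s)+g(s)\max\{-y_0,\min\{N-N_*,y_0\}\}
\end{equation}
satisfies \eqref{p1}--\eqref{p3} with $L=\|g\|_\infty$, and $(n_q,N_*)$ is stationary.

\begin{prp}\label{prp:per}
Let $q$ be a profile whose $V$ is smaller than a suitable absolute constant. There is a number
\[
L=\E\big[1-\cos(2\pi T/\E T)\big]+O(V^2),\qquad L>0,
\]
with an absolute implied constant, such that \eqref{age} with the rate \eqref{family} and $g\equiv L$ has nonconstant periodic solutions of mass one.
\end{prp}

\begin{proof}
Assume $\E T=1$. We first find real $L$ and $\omega$ such that
\begin{equation}\label{hopf}
\E e^{-i\omega T}=1-\frac L{1-iL/\omega}.
\end{equation}
The function $\chi(\omega):=\E e^{-i\omega(T-1)}$ satisfies $|\chi-1|\le\omega^2V/2$ and $|\chi'|\le|\omega|V$. In terms of $\zeta:=L-i(\omega-2\pi)$, it suffices to solve
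\[
\zeta=-\log\chi(\omega)+L+\log\Big(1-\frac L{1-iL/\omega}\Big).
\]
On the disc $|\zeta|\le21V$ the right-hand side is continuous and equals $1-\chi(2\pi)+O(V^2)$. For small $V$ it takes values in that disc, because $2\pi^2<21$. Brouwer's theorem gives a solution, and its real part $L$ has the stated form. Taking real parts in \eqref{hopf} shows that $L>0$.

Equation \eqref{hopf} says that $(1+i\omega/L)\int_0^\infty m(s)e^{-i\omega s}\d s=1$. For small $a>0$ set
\[
H(t):=1+a\cos\omega t,\qquad N:=1+\frac{H'}{LH},\qquad
n(t,s):=m(s)\frac{(H+H'/L)(t-s)}{H(t)} .
\]
Then $n(t,\cdot)$ is a probability density, $n(t,0)=N(t)$ and $|N-1|\le y_0$. Also $\p_tn+\p_sn=-(q+L(N-1))n$. Integrating this identity in $s$ gives $N=\int p(N,s)n\d s$.
\end{proof}

\subsection{Asymptotic behaviour}

To reach the sharp constants we need a finer argument. It is modelled on the inequality $4\pi^2\int(x-1)^2\le\int(x')^2/x$ for probability densities on $\R/\mathbb Z$. This follows by integrating by parts against the mean-zero primitive $F$ of $x-1$, since $\int xF^2=\int F^2$. Step 2 below is related to the general relative entropy method \cite{MMP} and to the use of monotonicity in \cite{ZF}.

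\begin{prp}\label{prp:sharp}
Consider a sequence of rates satisfying \eqref{p1}--\eqref{p3}, with varying parameters, each having a stationary solution with $N_*=1$. Assume that along the sequence $h\to\infty$, $V=O(h^{-2})$, and $h^2L$ is bounded above and away from zero. Assume also that $p(N,s)\ge\beta\ge0$ for all $N$ and all $s\ge\alpha$, where
\[
0\le\alpha\to0,\qquad\limsup h^2(L-\beta)<2\pi^2 .
\]
Then \eqref{age} relaxes for all but finitely many terms of the sequence.
\end{prp}

\begin{proof}
We may assume that $L<1$ and, decreasing $\beta$ if necessary, that $c:=\beta/L\in[0,1]$. We write $\|\cdot\|_2$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R,\mathrm dt)$, and $f_s(t):=f(t-s)$. Double integrals are over $t\in\R$ and $s>0$.

\medskip\noindent
\emph{Step 0: reduction to an $L^2$ bound.}
Take a solution and a time $t_1>0$. Let $x=N$ on $[0,t_1]$ and $x=1$ elsewhere. Set $v:=x-1$ and
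\[
\Lambda(t,s):=\int_0^s\big[p(x(t-s+u),u)-q(u)\big]\d u,\qquad
\bar n(t,s):=x(t-s)m(s)e^{-\Lambda(t,s)} .
\]
Then $\p_t\bar n+\p_s\bar n+p(x,s)\bar n=0$ and $\bar n(t,0)=x(t)$, and $\bar n=n_*$ for $t\le0$. The differences $n-\bar n$ on $[0,t_1]$ and $\bar n-n_*$ on $(t_1,\infty)$ solve this transport equation with zero inflow. By \eqref{p3} they decay exponentially. Hence the residuals
\[
r_0:=1-\int\bar n\d s,\qquad r_1:=x-\int p(x,s)\bar n\d s
\]
satisfy $\|r_0\|_2+\|r_1\|_2\le C_p(\|z(0)\|+\|z(t_1)\|)$, where $C_p$ depends only on the rate. We claim that, for all late terms of the sequence,
\begin{equation}\label{claim}
\|v\|_2\le h^3C_p\big(\|z(0)\|+\|z(t_1)\|\big)\qquad\text{for all solutions and all }t_1 .
\end{equation}

The claim implies the proposition. Indeed, it gives $N-1\in L^2(0,\infty)$, since $\|z\|\le2$. Then $z(t)\to0$ by \eqref{duh} and \eqref{gap}. Letting $t_1\to\infty$, we get $\|N-1\|_{L^2}\le h^3C_p\|z(0)\|$. By \eqref{duh} and \eqref{gap} again, Lemma \ref{lem:datko} applies with $r=2$.

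Suppose that the claim is false. Pass to a subsequence, and choose for each term a solution and a time $t_1$ violating \eqref{claim}. Then
\[
v\ne0,\qquad\|r_0\|_2+\|r_1\|_2\le h^{-3}\|v\|_2 .
\]
All limits below are taken along this subsequence, and all estimates are meant for large $h$. We fix $a\in(0,1)$. The constants $C$ and the terms $o(\cdot)$ may depend on $a$.

\medskip\noindent
\emph{Step 1: consequences of mass conservation.}
Chebyshev's inequality gives $m(2)\le V\le e^{-2}$, so $m(s)\le e^{2-s}$ by convexity of $-\log m$. Since $qm=-m'$, this yields $\int(1+q)m(1+s^2)e^{s/2}\d s\le C$. As $0\le x\le h$, we also have
\begin{equation}\label{Lam}
|p(x,s)-q(s)|\le Lh\to0,\qquad|\Lambda|\le Lhs,\qquad\|\Lambda(\cdot,s)\|_2\le Ls\|v\|_2 .
\end{equation}
Therefore $m*v=\int mx_s(1-e^{-\Lambda})\d s-r_0$ has $L^2$ norm at most $C\|v\|_2/h$. By Young's inequality,
\begin{equation}\label{mass}
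\|\tilde m*v\|_2=o(\|v\|_2)\qquad\text{whenever }\|\tilde m-m\|_{L^1}\to0 .
\end{equation}
This applies to $\tilde m=\1_{[0,1]}$, because $\|\1_{[0,1]}-m\|_{L^1}=\E|T-1|\le\sqrt V$.

For $t\le t_1$ and $s<\min\{t,1\}$ we have $n(t,s)=\bar n(t,s)\ge N(t-s)/3$, since $m(1)\ge1/e$. As $n(t)$ has mass one, it follows that
\begin{equation}\label{loc}
\int_{t-1}^t|v|\le4\qquad\text{for all }t\in\R .
\end{equation}

\medskip\noindent
\emph{Step 2: an entropy inequality.}
For $y\ge0$ define
\[
\psi(y):=\begin{cases}(y-c+2a)^{-1},&y\ge c-a,\\ a^{-3},&y<c-a,\end{cases}
\qquad\Psi(y):=\int_1^y\psi,\qquad\Xi(y):=\int_1^yu\psi(u)\d u .
\]
Both $\Psi$ and $\Xi$ are $C$-Lipschitz and vanish at $1$. Put
\[
B:=\int_{x_s}^x(y-x_s)\psi(y)\d y=\Xi(x)-\Xi(x_s)+x_s\big(\Psi(x_s)-\Psi(x)\big)\ge0 .
\]
The convex function $\Omega(y):=\max\{y-c+2a,a\}$ is at least $1/\psi$. Writing $B=\frac12(x-x_s)^2\int_0^1\psi(x_s+r(x-x_s))\,2r\d r$ and applying Jensen's inequality, we find
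\begin{equation}\label{pins}
(x-x_s)^2\le2B\,\frac{\Omega(x_s)+2\Omega(x)}3\le ChB .
\end{equation}

The kernel $k(t,s):=p(x(t),s)m(s)e^{-\Lambda(t,s)}$ satisfies $\int kx_s\d s=x-r_1$. It also satisfies $\int k(t+s,s)\d s=1$, since a neuron reset at time $t$ eventually fires. Hence
\begin{equation}\label{ent}
\mathcal D:=\iint kB=(r_1,\Psi(x))+\iint k\,\big(\Xi(x)-\Xi(x_s)\big).
\end{equation}
All these integrals converge absolutely, because $v$ is bounded with compact support. The first term on the right is $O(h^{-3})\|v\|_2^2$. In the second we replace $k$ by $ke^\Lambda=p(x,s)m$. Since $k(1-e^\Lambda)^2\le(1+q)m\Lambda^2e^{|\Lambda|}$, estimates \eqref{pins} and \eqref{Lam} bound the error by
\[
C(h\mathcal D)^{1/2}\Big(\iint k(1-e^\Lambda)^2\Big)^{1/2}
\le C(h\mathcal D)^{1/2}L\|v\|_2\le h^{-1/2}\mathcal D+Ch^{-5/2}\|v\|_2^2 .
\]

The function $u\mapsto p(u,s)-L(u-1)$ is nonincreasing. So, with $G(y,s):=\int_1^y[p(u,s)-L(u-1)]u\psi(u)\d u$,
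\[
p(x,s)\big(\Xi(x)-\Xi(x_s)\big)\le Lv\big(\Xi(x)-\Xi(x_s)\big)+G(x,s)-G(x_s,s).
\]
The last two terms cancel after integration in $t$. By Plancherel's theorem, $|(v,m*\Xi(x))|\le\|m*v\|_2\|\Xi(x)\|_2=o(\|v\|_2^2)$. Thus \eqref{ent} yields
\begin{equation}\label{up}
\mathcal D\le L\,(v,\Xi(x))+o(h^{-2})\|v\|_2^2 .
\end{equation}

We now bound $\mathcal D$ from below. Let $J:=[1-h^{-3/4},1+h^{-3/4}]$, and let $\varphi$ be the probability density proportional to $(q-Lh)_+m\1_J$. Since $\PP(T\notin J)\le Vh^{3/2}\to0$, the normalising constant tends to $1$, and
\begin{equation}\label{phi}
\|\varphi-qm\|_{L^1}\to0,\qquad\varphi\le2h .
\end{equation}
With $\tilde m:=m\1_{[\alpha,1-h^{-3/4})}$, estimate \eqref{Lam} gives $k\ge(1-o(1))(\varphi+\beta\tilde m)$. For each $s$ we have $\int B\d t=(v-v_s,\Psi(x))$. So by \eqref{mass}, $\iint\tilde mB=(v,\Psi(x))+o(\|v\|_2^2)$. Inserting this in \eqref{up} and using $h^{-2}=O(L)$, we obtain
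\[
0\le\mathcal D_\varphi:=\iint\varphi B\le L\,\big(v,\Xi(x)-c\Psi(x)\big)+o(L)\|v\|_2^2 .
\]
The derivative $(y-c)\psi(y)$ of $\Xi-c\Psi$ is at most $1$ everywhere, and at most $-a^{-2}$ for $y<c-a$. Setting $j:=(c-a-x)_+\le|v|$, we deduce that $v\,(\Xi(x)-c\Psi(x))\le v^2-a^{-2}j^2$. Therefore
\begin{equation}\label{key}
\mathcal D_\varphi\le(1+o(1))L\|v\|_2^2,\qquad\|j\|_2\le2a\|v\|_2 .
\end{equation}

\medskip\noindent
\emph{Step 3: $v$ is nearly periodic.}
By \eqref{pins} and \eqref{key}, $\int\varphi(s)\|v-v_s\|_2^2\d s\le C\|v\|_2^2/h$.

In any compact interval $J'$, the set where $|\sin|<r\max_{J'}|\sin|$ has measure at most $Cr|J'|$ for $0<r\le1/2$. This is clear if $|J'|\ge1$. If $|J'|<1$ and the set is nonempty, it follows from $\max_{J'}|\sin|\le2|J'|$. Apply this to $J'=\omega J/2$, with $r$ a small multiple of $h^{-1/4}$. By \eqref{phi}, the corresponding set of $s\in J$ has $\varphi$-measure at most $1/2$. Hence, for every $\omega\in\R$,
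\[
\max_{s\in J}\sin^2(\omega s/2)\le Ch^{1/2}\int\varphi(s)\sin^2(\omega s/2)\d s .
\]
Plancherel's theorem now gives
\begin{equation}\label{per}
\sup_{s\in J}\|v-v_s\|_2^2\le Ch^{-1/2}\|v\|_2^2 .
\end{equation}

Let $F:=f*v$, where $f(u):=(\frac12-u)\1_{[0,1]}(u)$. Then $F$ is Lipschitz with compact support, and $F'=\frac12(v+v_1)-\1_{[0,1]}*v$. The Fourier transform $\hat f$ is continuous and tends to $0$ at infinity. It satisfies $\hat f(0)=0$ and $|\hat f(2\pi l)|=1/(2\pi|l|)$ for integers $l\ne0$. By compactness, for every $\eta>0$ there is $C_\eta$ such that $|\hat f(\omega)|^2\le(2\pi)^{-2}+\eta+C_\eta|1-e^{-i\omega}|^2$. From \eqref{loc}, \eqref{mass} and \eqref{per} we conclude that
\begin{equation}\label{F}
|F|\le2,\qquad\|F\|_2\le\frac{1+o(1)}{2\pi}\|v\|_2,\qquad
\sup_{s\in J\cup\{0\}}\|F'-v_s\|_2=o(\|v\|_2).
\end{equation}

\medskip\noindent
\emph{Step 4: conclusion.}
Let $\bar s$ and $\sigma^2$ be the mean and the variance of $\varphi$. Uniformly for $s\in J$ we have $\frac{\mathrm d}{\mathrm ds}(F,v_s)=(F',v_s)=(1+o(1))\|v\|_2^2$. Hence
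\[
\mathcal I:=\iint\varphi(s)(s-\bar s)F\,(x_s-x)
=\int\varphi(s)(s-\bar s)(F,v_s-v_{\bar s})\d s=(1+o(1))\sigma^2\|v\|_2^2 .
\]
On the other hand, \eqref{pins} and the Cauchy--Schwarz inequality give
\[
\mathcal I^2\le2\mathcal D_\varphi\iint\varphi(s)(s-\bar s)^2F^2\,\frac{\Omega(x_s)+2\Omega(x)}3 .
\]
Let $s\in J\cup\{0\}$, and note that $\Omega(x_s)=1-c+2a+v_s+j_s$. Since $\int F^2F'=0$, estimate \eqref{F} gives $\int F^2v_s=o(\|v\|_2^2)$. Also $\int F^2j_s\le2\|F\|_2\|j\|_2\le a\|v\|_2^2$. Therefore
\[
\int F^2\,\Omega(x_s)\d t\le\frac{1-c+42a+o(1)}{4\pi^2}\|v\|_2^2 .
\]
Combining the last three displays with \eqref{key}, we find
\begin{equation}\label{last}
2\pi^2\sigma^2\le L-\beta+42aL+o(L).
\end{equation}

It remains to bound $\sigma$ from below. Let $T'$ be an independent copy of $T$. The standard exponential variables $U=-\log m(T)$ and $U'=-\log m(T')$ satisfy $|U-U'|\le h|T-T'|$. By \eqref{phi}, for every fixed $A>0$,
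\[
2h^2\sigma^2\ge\E\min\{h^2(T-T')^2,A\}-o(1)\ge\E\min\{(U-U')^2,A\}-o(1).
\]
Letting $A\to\infty$ gives $\liminf h\sigma\ge1$. So \eqref{last} implies
\[
2\pi^2\le\limsup h^2(L-\beta)+42a\sup h^2L,
\]
which is false for small $a$. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:age}]
The lower bound in \eqref{order} follows from Theorem \ref{thm:cv} and Lemma \ref{lem:V}, since $\frac49(3e)^{-2/3}>\frac1{10}$.

\medskip\noindent
\emph{Upper bounds.}
Choose units with $p_{\max}=1$. We apply Proposition \ref{prp:per} to profiles converging to a step function $q$. By \eqref{p3} and dominated convergence, the expectations in that proposition pass to the limit.

For $q=\1_{[b,\infty)}$ we have $V=(1+b)^{-2}$. Since $\E[1-\cos(2\pi T/\E T)]\le2\pi^2V$, we get $\La\le(1+o(1))2\pi^2b^{-2}$ as $b\to\infty$, uniformly in $\rho$.

Next take $q=\rho\1_{[0,\ell)}+\1_{[\ell,\infty)}$ with $\ell:=(4\pi^2/\rho)^{1/3}$, and let $\rho\to0$. The density of $T$ is $\rho e^{-\rho s}$ for $s<\ell$ and $e^{-\rho\ell}e^{\ell-s}$ for $s>\ell$. Thus $\E T=\ell+1+o(1)$ and $\operatorname{Var}T\le\E(T-\ell)^2=O(1)$, and
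\[
\E\big[1-\cos(2\pi T/\E T)\big]\sim\rho\ell+2\pi^2\ell^{-2}=\tfrac32(2\pi\rho)^{2/3}.
\]
So $\La\le(1+o(1))\frac32(2\pi\rho)^{2/3}$, uniformly in $b$. These two bounds and $\La\le1$ also give the upper bound in \eqref{order}.

\medskip\noindent
\emph{Sharp lower bounds.}
Suppose that \eqref{as1} or \eqref{as2} fails. Then there are $\eta>0$ and a sequence of rates in the corresponding regime for which \eqref{age} does not relax, and for which $L$ is at most $1-\eta$ times the claimed equivalent. For each rate choose a stationary solution and normalise $N_*=1$. Theorem \ref{thm:cv} and Lemma \ref{lem:V} give
\begin{equation}\label{constr}
h^{-2}\le V\le\tfrac94L,\qquad\rho(h-b)_+^3\le Ch^2L .
\end{equation}
In particular $h\to\infty$ and $h^2L\ge4/9$.

In the regime \eqref{as1}, the last inequality in \eqref{constr} gives $\rho b^3(h/b-1)_+^3\le C(h/b)^2$. Hence $\limsup h/b\le1$ and $\limsup h^2L\le(1-\eta)2\pi^2$. This contradicts Proposition \ref{prp:sharp} with $\alpha=\beta=0$.

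In the regime \eqref{as2} we have $L\le C\rho^{2/3}$, so $h\ge\rho^{-1/3}/C$ and $\alpha:=b/h\to0$. Then \eqref{constr} gives $h\le C\rho^{-1/3}$, so $h^2L$ is bounded. Take $\beta:=\rho h$. By the inequality of arithmetic and geometric means, $\frac32(2\pi\rho)^{2/3}\le\rho h+2\pi^2h^{-2}$. Hence $h^2(L-\beta)\le(1-\eta)2\pi^2$, which again contradicts Proposition \ref{prp:sharp}.
\end{proof}

\section{The model with fatigue}\label{sec:fat}

In this section we choose units with $p_{\max}=1$, so that $s_*=b$ and $p_{\min}=\rho$. The letter $C$ denotes absolute constants.

\subsection{The linear equation}

\begin{lem}\label{lem:fat}
Assume \eqref{k1}, and let $q$ be nondecreasing and satisfy \eqref{p3}. If $b\ge5\log(1/\rho)$, then $\Gamma\le Ce^b/\theta$.
\end{lem}

\begin{proof}
If $q(b)\ge1/4$, apply Lemma \ref{lem:crude} with $1/4$ in place of $p_{\min}$. So assume that $q<1/4$ on $[0,b]$, and let $a_x(t):=S_t\delta_x([b,\infty))$. Since $q\le1$, we have $a_x(t+u)\ge e^{-u}a_x(t)$ for $u\ge0$.

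From any state, with probability at least $e^{-b/4-1}$, a neuron reaches $[b,\infty)$ within time $b$ and stays there for one more unit of time. So every time interval of length $b+1$ contains a point at which $a_x\ge e^{-b/4-1}/(b+1)$. Given $x$ and $y$, choose such a point for $x$ in $[b+1,2b+2]$, and one for $y$ within distance $(b+1)/2$ of it. If $t_2$ is the later of the two, then
\[
a_x,a_y\ge A:=\frac{e^{-3b/4-3}}{b+1}\qquad\text{on }[t_2,t_2+1].
\]

Let $\tilde S_u$ denote transport with killing at rate $q$ and no reinjection. By Duhamel's formula, both $S_{t_2+1}\delta_x$ and $S_{t_2+1}\delta_y$ dominate the measure $\theta\rho A\int_0^1\tilde S_u\nu\d u$, whose mass is at least $\theta\rho A/e$. Hence $S_{4(b+1)}$ contracts measures of zero mass by the factor $1-\theta\rho A/e$. Since $0\le q\le1$ we have $W\le\Theta$. Using $1/\rho\le e^{b/5}$, we conclude that
\[
\Gamma\le1+\Theta\le1+\frac{4e(b+1)}{\theta\rho A}\le\frac{C(b+1)^2e^{19b/20}}\theta\le\frac{Ce^b}\theta.\qedhere
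\]
\end{proof}

\subsection{Unstable stationary solutions}

Assumption \eqref{k1} allows jumps of integer length. They preserve the phase of a neuron modulo $1$, and they can keep it below $s_*$ for an exponentially long time. A very weak interaction then suffices to destabilise the equilibrium.

\begin{prp}\label{prp:unst}
There is an absolute constant $b_0$ with the following property. For all parameters with $b\ge b_0$, there are $p$ and $\kappa$ satisfying \eqref{p1}--\eqref{k1}, with $L\le C\theta e^{-b}$, for which \eqref{fat} does not relax.
\end{prp}

\begin{proof}
Let $\{u\}$ be the fractional part of $u$, and define
\[
\kappa(\cdot,u):=\begin{cases}\delta_0,&u<1,\\ \delta_{\{u\}},&1\le u<b,\\ \theta\nu+(1-\theta)\delta_{\{u\}},&u\ge b.\end{cases}
\]
This kernel satisfies \eqref{k1}. Put $\eta:=28\theta e^{1-b}$, which is small if $b_0$ is large, and $\lambda_0:=\eta+2\pi i$. For a rate $q$ let
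\[
R(x):=\int_0^\infty e^{-\lambda_0t}\langle q,S_t\delta_x\rangle\d t .
\]
We shall find a profile $q$ and a real $g\in C_c^\infty(0,1)$ with $\|g\|_\infty\le C\eta$ which solve the characteristic equation (compare \cite{CCT2})
\begin{equation}\label{char}
\int_0^1g(s)\big(1+R(0)-R(s)\big)n_q(s)\d s=1 .
\end{equation}
We start with the step function $q=\1_{[1,\infty)}$.

\medskip\noindent
\emph{Step 1: $|R(1)|\ge1/(28\eta)$.}
Let $X^0$ be a neuron which starts at $1$ and always jumps to the fractional part of its state, and let $R^0$ be the corresponding value of $R(1)$. This neuron fires at a standard exponential time $U$ and is back at $1$ at time $\lceil U\rceil$. Hence
\[
R^0=(1+\lambda_0)^{-1}+R^0\,\E e^{-\eta\lceil U\rceil}.
\]
Since $|1+\lambda_0|\le7$ and $\E\lceil U\rceil\le2$, we get $|R^0|\ge1/(14\eta)$.

The true neuron can be coupled to agree with $X^0$ until its first regeneration time $\tau_1$. The event $X_t^0\ge b$ requires that $t\ge b-1$ and that there be no Poisson point during the last $b-1$ units of time. So the density of $\tau_1$ is at most $\theta e^{1-b}$, and
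\[
|R(1)-R^0|\le\eta^{-1}\E e^{-\eta\tau_1}\le\theta e^{1-b}\eta^{-2}=1/(28\eta).
\]

\medskip\noindent
\emph{Step 2: $n_q\ge1/(8e)$ on $(1/2,1)$.}
Let $\varpi:=K(qn_q)$, a measure of mass $N_*=n_q([1,\infty))$. The stationary equation $n_q'+qn_q=\varpi$ gives
\[
n_q(s)=\int_{[0,s]}e^{-\int_y^sq}\,\varpi(\mathrm dy).
\]
Thus $n_q(s)=\varpi([0,s])\le N_*$ for $s<1$, and therefore $N_*\ge1/2$. For $b\ge2$ every $\kappa(\cdot,u)$ gives mass at least $1/2$ to $[0,b-1]$. So $\varpi([0,b-1])\ge1/4$.

By the same formula, $qn_q$ is the integral with respect to $\varpi(\mathrm dy)$ of the law of $u=\max\{y,1\}+U$. If $y\le b-1$, then with probability at least $1/(2e)$ we have $U<1$ and $\{u\}\le1/2$. In that case $u<b$, and the jump from $u$ lands in $[0,1/2]$. Hence $\varpi([0,1/2])\ge1/(8e)$.

\medskip\noindent
\emph{Step 3: solution of \eqref{char}.}
Fix bounded real functions $w_1,w_2$ on $(1/2,1)$, each with integral zero, such that $\int w_1e^{2\pi is}\d s=1$ and $\int w_2e^{2\pi is}\d s=i$. Put $g_l:=w_l/n_q$, extended by zero, and $g:=c_1g_1+c_2g_2$ with real $c_1,c_2$. Since $R(s)=e^{-\lambda_0(1-s)}R(1)$ for $s\le1$, equation \eqref{char} becomes
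\[
\int_{1/2}^1(c_1w_1+c_2w_2)\,e^{\lambda_0(s-1)}\d s=-\frac1{R(1)} .
\]
For small $\eta$, the left-hand side is close to the map $(c_1,c_2)\mapsto c_1+ic_2$. So this real $2\times2$ system is invertible. By Steps 1 and 2, $|c_l|\le C\eta$ and $\|g_l\|_\infty\le C$.

Now approximate $q$ almost everywhere by profiles $\tilde q$, and each $g_l$ by functions in $C_c^\infty(0,1)$ with the same bound. Then $n_{\tilde q}\to n_q$ by \eqref{cont}. The functions $R$ are bounded by $1/\eta$. They converge pointwise by Duhamel's formula, because the measure $\int_0^tS_u\delta_x\d u$ is absolutely continuous. So the coefficients of the system \eqref{char} for $(c_1,c_2)$ converge, and a close enough approximation gives the required $q$ and $g$.

\medskip\noindent
\emph{Step 4: failure of relaxation.}
With these $q$ and $g$, define $p$ by \eqref{family} and put $n_*=n_q$. Then $L\le C\eta<1/2$. The linearisation of \eqref{duh} is
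\begin{equation}\label{lin}
z(t)=S_tz(0)+\int_0^t\frac{\langle q,z(u)\rangle}{1-\langle g,n_*\rangle}\,S_{t-u}(K-I)(gn_*)\d u .
\end{equation}
The complex measure $\zeta:=\int_0^\infty e^{-\lambda_0t}S_t(K-I)(gn_*)\d t$ has zero mass. Equation \eqref{char} says that $\langle q,\zeta\rangle=1-\langle g,n_*\rangle$, which is not zero. Hence $e^{\lambda_0t}\zeta$ is an unbounded solution of \eqref{lin}.

Suppose that \eqref{fat} relaxes, necessarily to $n_*$. Take $n_0=n_*+a(n_1-n_*)$, where $n_1$ is any probability measure and $a\downarrow0$. By \eqref{relax} and \eqref{duh}, $z$ and $N-N_*$ are $O(a)$ uniformly in time. So the truncation in \eqref{family} is inactive, and $z/a$ solves \eqref{lin} up to a source of size $O(a)$. By Gronwall's lemma, $z(t)/a$ converges to the solution of \eqref{lin} with datum $n_1-n_*$. That solution is therefore bounded in time. Every complex measure of zero mass is a linear combination of such data, so $e^{\lambda_0t}\zeta$ is bounded too. This is a contradiction.
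\end{proof}

\subsection{Asymptotic behaviour}

\begin{proof}[Proof of Theorem \ref{thm:fat}]
A stationary solution exists by Section \ref{sec:tv}, and by Proposition \ref{prp:gain} the equation relaxes if $L<1/\Gamma$. Lemma \ref{lem:crude} then gives $\Lf\ge\theta\rho e^{-b}$, and Lemma \ref{lem:fat} gives $\Lf\ge c\,\theta e^{-b}$ for $b\ge5\log(1/\rho)$. Proposition \ref{prp:unst} gives $\Lf\le C\theta e^{-b}$ for $b\ge b_0$.
\end{proof}

\end{document}
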